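\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand*{\stab}{\mathrm{Stab}}
\newcommand*{\tp}{\mathsf{T}}

\title{Tensor invariants of vertex models via orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a vertex model over an algebraically closed field of characteristic
zero. Draisma and Regts proved that there is a model $h'$ with the same
partition function such that the ranks of the edge connection matrices are the
dimensions of the spaces of tensors fixed by the stabilizer of $h'$. We give a
short proof of this theorem, and of their combinatorial description of these
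tensors. It uses linear algebra, Hilbert's basis theorem, the Nullstellensatz
and one fact from Galois theory. It needs no closed orbits, no reductive groups
and no First Fundamental Theorem.
\\[.5cm]
\textbf{Keywords:} Edge connection matrix, Nullstellensatz, orthogonal group,
partition function, tensor invariants, vertex model.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be an algebraically closed field of characteristic zero. Let $V=\F^n$,
with standard basis $e_1,\ldots,e_n$, and let $O_n$ be the group of matrices $g$
over $\F$ with $gg^\tp=I$. Put $R=\F[x_1,\ldots,x_n]$ and $[n]=\{1,\ldots,n\}$.
A \emph{vertex model} \cite{HJ} is a linear function $h\in R^*$. The group $O_n$
acts on vertex models by $(gh)(p)=h(p\circ g)$, and we write $\stab(h)$ for the
stabilizer of $h$.

Our graphs are finite and possibly empty. They may have multiple edges, loops
and \emph{circles} (closed edges without a vertex). The \emph{partition
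function} of $h$ assigns to a graph $G$ the number
\begin{equation}\label{eq:f}
f_h(G)=\sum_{\kappa:EG\to[n]}\ \prod_{u\in VG}
h\Bigl(\prod_{e\in\delta(u)}x_{\kappa(e)}\Bigr),
\end{equation}
where $\delta(u)$ lists the edges at $u$, with loops listed twice.

In a \emph{$k$-fragment}, $k$ vertices of degree one are singled out and labeled
$1,\ldots,k$; these are its \emph{open ends}. To \emph{join} two open ends is to
erase them and fuse their edges. From two $k$-fragments $F$ and $H$ we get a
graph $F*H$ by joining the open ends of $F$ to the equally labeled open ends of
$H$. The \emph{edge connection matrix} $M_{f_h,k}$ has its rows and columns
indexed by the $k$-fragments, and has entries $f_h(F*H)$. Szegedy \cite{Sze}
asked for the rank of these matrices. Over $\F$ the answer is as follows.

\begin{theorem}[Draisma and Regts \cite{DR}]\label{thm:main}
For every $h\in R^*$ there is an $h'\in R^*$ such that $f_{h'}=f_h$ and, for all
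$k\geq0$,
\begin{equation}
\rk(M_{f_h,k})=\dim\,(V^{\otimes k})^{\stab(h')}.
\end{equation}
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} without the theory
of algebraic groups. The proof rests on one observation: the orthogonal
projection onto a nondegenerate algebra of tensors induces a projection of the
polynomial ring in the entries of a matrix, and this projection does the work of
a Reynolds operator.

Section~\ref{sec:compare} compares our argument with the earlier ones. In
Section~\ref{sec:frame} we fix notation and reduce Theorem~\ref{thm:main} to a
stronger statement from \cite{DR}, Theorem~\ref{thm:main2} below. In
Section~\ref{sec:alg} we construct the projection and use it to show that a
nondegenerate algebra contains all invariants of its stabilizer. In
Section~\ref{sec:proof} we construct $h'$ and complete the proof.

\section{Closed orbits versus projections}\label{sec:compare}

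For real models and the real orthogonal group one may take $h'=h$. Regts
\cite{Reg} derived this from a theorem of Schrijver \cite{Sch08} on compact
groups. Over $\F$ the model may have to be changed.

\begin{example}[\cite{DR}]
Let $n=2$, let $h(x_1)=1$ and $h(x_2)=\sqrt{-1}$, and let $h$ vanish on the other
monomials. Then $M_{f_h,1}=0$, whereas $\stab(h)$ is trivial and so fixes all of
$V$.
\end{example}

Draisma and Regts obtain $h'$ as a limit of points in closed orbits, one for
each bound on the degree. They use the First Fundamental Theorem for $O_n$, the
Reynolds operator, the uniqueness of the closed orbit in a fiber of the quotient
map, the identification of an orbit with a homogeneous variety, and Matsushima's
criterion. Several later papers treat parts of the theorem, or analogues for the
general linear group. Schrijver \cite{Sch15} proves that nondegenerate
representatives exist, and that for finitely many tensors nondegeneracy means
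that the orbit is closed; see also Meir \cite[Section~5]{Mei}. Zhou
\cite[Theorem~2.1]{Zho} gives a brief proof that at a closed complex orbit the
diagrams span the invariants of the stabilizer. These treatments also go through
closed orbits of reductive groups. Theorem~\ref{thm:inv} below is not new as a
statement either: it belongs to a characterization of invariant algebras due to
Derksen (reported in \cite{DR}), and its version for mixed tensors is in Derksen
and Makam \cite[Theorem~6.2]{DM}.

Our argument uses none of these results, but it does borrow ideas. The passage
from fragments to tensors is that of \cite{Reg,DR}. The algebra of functions
$g\mapsto\langle u,ga\rangle$, with $a$ in a given algebra of tensors, appears
in \cite{Sch08,DR}. That Haar integration is orthogonal projection onto the
invariant tensors underlies the Weingarten calculus \cite{CS} and Tannaka--Krein
reconstruction \cite{Wor}. We use this as a definition, before any group is in
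sight. The Galois step in Theorem~\ref{thm:inv} is the classical argument that
rational invariants separating the orbits generate all rational invariants (cf.\
\cite[Section~2]{PV}), and Lemma~\ref{lem:field} uses Hilbert's finiteness
argument \cite{Hil}.

Apart from linear algebra and the existence of maximal ideals, we need only the
following textbook facts.
\begin{itemize}
\item \emph{Basis theorem.} In a polynomial ring in finitely many variables over
a field, every generating set of an ideal has a finite generating subset.
\item \emph{Nullstellensatz.} If a polynomial over $\F$ vanishes at all common
zeros in $\F^m$ of an ideal, then some power of it lies in that ideal. A field
that is finitely generated as an $\F$-algebra equals $\F$.
\item \emph{Fixed fields.} Let $\Omega$ be an algebraically closed field of
characteristic zero and $L$ a subfield. If $q\in\Omega$ is fixed by every
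automorphism of $\Omega$ over $L$, then $q\in L$. (Otherwise send $q$ to $q+1$
if it is transcendental over $L$, or to another root of its minimal polynomial
if it is algebraic, and extend to $\Omega$.)
\end{itemize}

\section{Tensors and fragments}\label{sec:frame}

For a commutative $\F$-algebra $K$, let $T_K=\bigoplus_{k\geq0}K\otimes
V^{\otimes k}$ be the tensor algebra with coefficients in $K$, and put $T=T_\F$.
A tensor $v$ of degree $k$ has \emph{entries} $v_\phi\in K$, indexed by the words
$\phi\in[n]^k$. So $v=\sum_\phi v_\phi e_\phi$, where
$e_\phi=e_{\phi(1)}\otimes\cdots\otimes e_{\phi(k)}$. For tensors of equal degree
put $\langle v,w\rangle=\sum_\phi v_\phi w_\phi$. Put $\theta=\sum_i e_i\otimes
e_i$.

We consider three \emph{operations} on tensors: the tensor product, permutation
of the factors, and contraction (setting two indices equal and summing over
their common value). An $n\times n$ matrix $g$ over $K$ acts on tensors of degree
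$k$ by
\begin{equation}
(gv)_\phi=\sum_{\psi\in[n]^k}g^{\phi,\psi}v_\psi,
\qquad\text{where } g^{\phi,\psi}=\prod_{i=1}^k g_{\phi(i),\psi(i)}.
\end{equation}
This action commutes with permutations and with tensor products. In terms of
entries, the latter says that
\begin{equation}\label{eq:mult}
(gv)_\phi\,(gw)_\psi=\bigl(g(v\otimes w)\bigr)_{\phi\psi},
\end{equation}
where $\phi\psi$ is the concatenated word. The entries of $g\theta$ are those of
$gg^\tp$. So $g$ fixes $\theta$ precisely when $gg^\tp=I$. In that case also
$g^\tp g=I$, and hence $g$ commutes with contractions.

A \emph{contraction algebra} in $T_K$ is a graded $\F$-subspace $A=\bigoplus_k
A_k$ that is closed under the three operations and satisfies $A_0=\F$,
$\theta\in A$ and $\dim_\F A_k<\infty$ for all $k$. For $a,b\in A_k$, the scalar
$\langle a,b\rangle$ arises from $a\otimes b$ by contractions, so it lies in
$\F$. We call $A$ \emph{nondegenerate} if this $\F$-bilinear form is
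nondegenerate on every $A_k$. A \emph{morphism} $\Phi:A\to T_K$ is an
$\F$-linear, degree-preserving map that fixes $1$ and $\theta$ and commutes with
the three operations. Its image is again a contraction algebra, and
$\langle\Phi a,\Phi b\rangle=\langle a,b\rangle$.

A vertex model $h$ is the same thing as a sequence of symmetric tensors $h_k\in
V^{\otimes k}$, $k\geq0$, through $(h_k)_\phi=h(x_{\phi(1)}\cdots x_{\phi(k)})$.
We have $(gh)_k=gh_k$ for $g\in O_n$. For a $k$-fragment $F$, define $p_h(F)\in
V^{\otimes k}$ as follows. Its entry at $\phi$ is the sum \eqref{eq:f}, taken
only over the $\kappa$ that give the edge at open end $i$ the value $\phi(i)$
for each $i$, with the open ends left out of the product. Three properties can
be read off from this definition.
\begin{itemize}
\item[(i)] The map $p_h$ turns disjoint union, relabeling and joining of open
ends into tensor product, permutation and contraction, respectively.
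\item[(ii)] The star with $k$ open ends is sent to $h_k$, the edge with two open
ends is sent to $\theta$, and a graph $G$ is sent to $f_h(G)$.
\item[(iii)] For $k$-fragments $F$ and $H$ we have $f_h(F*H)=\langle
p_h(F),p_h(H)\rangle$.
\end{itemize}
So the span $A(h)$ of all $p_h(F)$ is a contraction algebra in $T$. Every
fragment can be assembled from stars and edges by unions, joins and relabelings.
Hence $p_h(F)$ arises from $\theta$ and the $h_k$ by a sequence of operations
that depends only on $F$. In particular, a matrix over $\F$ fixes every element
of $A(h)$ if and only if it lies in $\stab(h)$.

We can now state the stronger result.

\begin{theorem}[{\cite[Theorem~3]{DR}}]\label{thm:main2}
For every $h\in R^*$ there is an $h'\in R^*$ such that $f_{h'}=f_h$, the algebra
$A(h')$ is nondegenerate, and $A(h')=T^{\stab(h')}$.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, by (iii) the matrix
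$M_{f_h,k}=M_{f_{h'},k}$ is the Gram matrix of a spanning family of the
nondegenerate space $A(h')_k$. So its rank is $\dim A(h')_k$.

\section{Nondegenerate algebras of tensors}\label{sec:alg}

In this section $K$ is a field containing $\F$, and $A$ is a contraction algebra
in $T_K$. Fix an $\F$-linear map $\lambda:K\to\F$ with $\lambda(1)=1$. (Except in
Lemma~\ref{lem:field} we only need $K=\F$, where $\lambda$ is the identity.) Let
$A^\perp$ be the graded $\F$-subspace of $T_K$ whose part of degree $k$ consists
of the $v$ with $\lambda\langle b,v\rangle=0$ for all $b\in A_k$.

\begin{lemma}\label{lem:perp}
The space $A^\perp$ is closed under permutations, and $a\otimes v\in A^\perp$ for
all $a\in A$ and $v\in A^\perp$.
\end{lemma}

\begin{proof}
We may take all tensors homogeneous. Let $b\in A$. For a permutation $\sigma$ we
have $\langle b,\sigma v\rangle=\langle\sigma^{-1}b,v\rangle$, and
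$\sigma^{-1}b\in A$. Also $\langle b,a\otimes v\rangle=\langle b',v\rangle$, where
$b'_\psi=\sum_\phi a_\phi b_{\phi\psi}$. The tensor $b'$ arises from $a\otimes b$
by contractions, so $b'\in A$.
\end{proof}

Now suppose that $A$ is nondegenerate. Then for each $v$ of degree $k$, the
linear function $b\mapsto\lambda\langle b,v\rangle$ on $A_k$ is represented by a
unique element of $A_k$. So $T_K=A\oplus A^\perp$. Let $P:T_K\to A$ be the
projection along $A^\perp$. Both summands have the closure properties of
Lemma~\ref{lem:perp}, and therefore
\begin{equation}\label{eq:P}
P(\sigma v)=\sigma Pv,\qquad P(a\otimes v)=a\otimes Pv
\qquad(a\in A,\ v\in T_K).
\end{equation}

We transfer $P$ to polynomials. Let $X$ be an $n\times n$ matrix of variables,
and let $K[X]$ be the polynomial ring in its entries. Every element of $K[X]$ is
a sum of polynomials of the form $(Xv)_\phi$ with $v\in T_K$. Let $C$ be the
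$\F$-span of the $(Xa)_\phi$ with $a\in A$ homogeneous. By \eqref{eq:mult}, $C$
is a graded $\F$-subalgebra of $K[X]$, and its part of degree zero is $\F$.

\begin{lemma}\label{lem:proj}
Let $A$ be nondegenerate. There is an $\F$-linear, degree-preserving map
$\Pi:K[X]\to C$ such that
\begin{equation}\label{eq:Pi}
\Pi\bigl((Xv)_\phi\bigr)=(XPv)_\phi
\end{equation}
for all homogeneous $v\in T_K$ and all $\phi$. It satisfies $\Pi(c)=c$ and
$\Pi(cq)=c\,\Pi(q)$ for all $c\in C$ and $q\in K[X]$.
\end{lemma}

\begin{proof}
For $t\in K$, define $\Pi(tX^{\phi,\psi})=(XP(te_\psi))_\phi$. The monomial
$X^{\phi,\psi}$ determines $\phi$ and $\psi$ up to applying one permutation to
both words. This does not change the right-hand side, because $P$ and $X$ commute
with permutations. So $\Pi$ is well defined on terms. Extending additively gives
\eqref{eq:Pi}, and hence $\Pi(c)=c$. Finally, for homogeneous $a\in A$,
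equations \eqref{eq:mult} and \eqref{eq:P} give
\[
\Pi\bigl((Xa)_\phi(Xv)_\psi\bigr)=\bigl(XP(a\otimes v)\bigr)_{\phi\psi}
=\bigl(X(a\otimes Pv)\bigr)_{\phi\psi}
=(Xa)_\phi\,\Pi\bigl((Xv)_\psi\bigr).\qedhere
\]
\end{proof}

We shall apply Lemma~\ref{lem:proj} three times. The first application
identifies the invariant tensors.

\begin{theorem}\label{thm:inv}
Let $A$ be a nondegenerate contraction algebra in $T$, and let $\Gamma\subseteq
O_n$ be the group of matrices over $\F$ that fix every element of $A$. Then
$A=T^\Gamma$.
\end{theorem}

\begin{proof}
Clearly $A\subseteq T^\Gamma$. Let $v\in T^\Gamma$ be homogeneous. The set
$\Gamma$ is the zero set of the entries of the tensors $Xa-a$ with $a\in A$. By
the Nullstellensatz, each entry of $Xv-v$ has a power in the ideal that they
generate. So a matrix over any extension field of $\F$ that fixes every element
of $A$ also fixes $v$.

Let $\Omega$ be an algebraic closure of the rational function field $\F(X)$, and
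let $L\subseteq\Omega$ be the field of fractions of $C$. Let $\tau$ be an
automorphism of $\Omega$ over $L$, applied entrywise to matrices and tensors. For
$a\in A$ we have $\tau(X)a=\tau(Xa)=Xa$. So the matrix $X^{-1}\tau(X)$ fixes
every element of $A$, and therefore it fixes $v$. That is, $\tau(Xv)=Xv$. As
$\tau$ was arbitrary, every entry $q$ of $Xv$ lies in $L$.

Choose a nonzero $c\in C$ with $cq\in C$. Then $cq=\Pi(cq)=c\,\Pi(q)$, so
$q=\Pi(q)$. By \eqref{eq:Pi} this means that $Xv=XPv$. Setting $X=I$ gives
$v=Pv\in A$.
\end{proof}

The second application will ensure that $h'$ takes its values in $\F$.

\begin{lemma}\label{lem:field}
Let $A$ be a nondegenerate contraction algebra in $T_K$. If the entries of its
elements span the field $K$ over $\F$, then $K=\F$.
\end{lemma}

\begin{proof}
The homogeneous elements of $C$ of positive degree generate an ideal of $K[X]$.
By the basis theorem finitely many of them, say $c_1,\ldots,c_m$, generate the
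same ideal. So a homogeneous $c\in C$ of positive degree can be written as
$\sum_j c_jq_j$, with each $q_j\in K[X]$ homogeneous of smaller degree than $c$.
Applying $\Pi$ gives $c=\sum_j c_j\Pi(q_j)$. By induction on the degree,
$C=\F[c_1,\ldots,c_m]$. By assumption, setting $X=I$ maps $C$ onto $K$. So $K$ is
a finitely generated $\F$-algebra, and $K=\F$ by the Nullstellensatz.
\end{proof}

\section{A proof of Theorem~\ref{thm:main2}}\label{sec:proof}

It remains to remove the radical $A\cap A^\perp$ of the form. We rotate $A$ by a
generic orthogonal matrix, and then specialize the entries of the rotated tensors
so that the radical vanishes. The third application of Lemma~\ref{lem:proj} shows
that this can be done.

\begin{prop}\label{prop:spec}
Every contraction algebra $A$ in $T$ has a morphism $\Phi:A\to T$ with
nondegenerate image.
\end{prop}

\begin{proof}
Let $B\subseteq A$ be the span of all permutations of the tensor powers of
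$\theta$. This is a contraction algebra. Each $B_k$ has a basis of tensors with
integer entries, whose Gram matrix is a positive definite rational matrix. So $B$
is nondegenerate. Let $P_B$, $C_B$ and $\Pi_B$ be the objects of
Section~\ref{sec:alg} for $B$, and define a linear function $\mu:\F[X]\to\F$ by
\begin{equation}
\mu(q)=(\Pi_Bq)(I).
\end{equation}
Then $\mu(1)=1$, and $\mu(cq)=c(I)\mu(q)$ for $c\in C_B$. The entries of
$XX^\tp-I$ are those of $X\theta-\theta$, so they lie in $C_B$ and vanish at $I$.
Hence $\mu$ vanishes on the ideal that they generate. It therefore induces a
linear function, also called $\mu$, on
\[
\mathcal{O}=\F[X]/(XX^\tp-I).
\]
Let $g$ be the image of $X$ over $\mathcal{O}$. Since $gg^\tp=I$, the map
$a\mapsto ga$ is a morphism $A\to T_{\mathcal O}$.

Put $N=A\cap A^\perp$. Let $D\subseteq\mathcal{O}$ be the $\F$-span of the
entries of the $ga$ with $a\in A$, and let $J$ be the $\F$-span of the entries of
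the $gv$ with $v\in N$. By \eqref{eq:mult} and Lemma~\ref{lem:perp}, $D$ is a
subalgebra of $\mathcal{O}$ and $J$ is an ideal of $D$. As $N\subseteq
A^\perp\subseteq B^\perp$, equation \eqref{eq:Pi} gives
\begin{equation}
\mu\bigl((gv)_\phi\bigr)=(P_Bv)_\phi=0
\qquad\text{for homogeneous } v\in N.
\end{equation}
So $\mu$ vanishes on $J$, and hence $1\notin J$.

Choose a maximal ideal $\mathfrak{m}$ of $D$ containing $J$, and put
$K=D/\mathfrak{m}$. Let $\Phi(a)\in T_K$ be the tensor $ga$ with its entries
reduced modulo $\mathfrak{m}$. Then $\Phi$ is a morphism, and $\Phi(N)=0$. If
$a\in A_k$ and $\Phi(a)$ is orthogonal to $\Phi(A_k)$, then $a\in N$ because
$\Phi$ preserves the form, and so $\Phi(a)=0$. Thus $\Phi(A)$ is nondegenerate.
The entries of its elements span $K$, so $K=\F$ by Lemma~\ref{lem:field}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\Phi:A(h)\to T$ be as in Proposition~\ref{prop:spec}. The tensors
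$\Phi(h_k)$ are symmetric, so there is a vertex model $h'$ with $h'_k=\Phi(h_k)$
for all $k$. Since $\Phi$ fixes $\theta$ and commutes with the three operations,
we have $p_{h'}(F)=\Phi(p_h(F))$ for every fragment $F$. In degree zero $\Phi$ is
the identity, so $f_{h'}=f_h$. Moreover, $A(h')=\Phi(A(h))$ is nondegenerate. The
matrices that fix every element of $A(h')$ form the group $\stab(h')$, so
Theorem~\ref{thm:inv} gives $A(h')=T^{\stab(h')}$.
\end{proof}

\begin{rem}
For $A=B$, Theorem~\ref{thm:inv} says that the $O_n$-invariant tensors are
spanned by the permutations of the powers of $\theta$. So the First Fundamental
Theorem for $O_n$ is a consequence of the argument.
\end{rem}

\begin{rem}
Lemma~\ref{lem:field}, and with it the map $\lambda$, is needed only when $\F$ is
countable. The field $K$ in Proposition~\ref{prop:spec} has at most countable
dimension over $\F$, and for uncountable $\F$ this already forces $K=\F$.
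\end{rem}

\begin{rem}
Along the way, the proof in \cite{DR} shows that $\stab(h')$ is reductive and
that the truncations of $h'$ in high degree have closed orbits. These facts are
not part of Theorems~\ref{thm:main} and~\ref{thm:main2}, and we neither use nor
reprove them.
\end{rem}

\end{document}
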